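\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}

\title[Mixed character sums with smooth moduli: a short proof]{A short proof of the Cochrane--Granville--Zheng bound for mixed character sums with smooth moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a character mod $q$ and let $f,g$ be rational functions. Cochrane, Granville and Zheng bounded the sums $\sum_{M<n\le M+N}\chi(f(n))e(g(n)/q)$ when $N$ is any fixed power of $q$, and $q$ is $N^{1-\epsilon}$-smooth in a suitable sense and coprime to a certain integer $\mathcal M$. We give a short proof of their theorem, whose only deep input is Weil's bound. The proof also shows that the coprimality condition can be dropped, as they suspected.
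\end{abstract}

\maketitle

\section{Introduction}

The $q$-analogue of van der Corput's method, introduced by Heath-Brown \cite{HB}, turns a factorization of the modulus into cancellation in short sums. Graham and Ringrose \cite{GR} iterated it to save a power in character sums of length $q^\Delta$, for any $\Delta>0$, when $q$ is squarefree and has only very small prime factors. The method has since been applied to exponentials of rational functions \cite{HB2}, to characters with more general moduli \cite{Ch}, and to trace functions \cite{Po,WX}. Recently Cochrane, Granville and Zheng \cite{CGZ} treated mixed sums of rational functions, and allowed the prime power factors of $q$ to be almost as large as the length of the sum.

\subsection{The result on incomplete character sums}
As in \cite{CGZ}, let $\mathcal N(y)$ be the set of integers
\begin{equation}\label{eq:q}
q=Pq_0,
\end{equation}
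where every prime power dividing $q_0$ is at most $y$, and $P$ is either $1$ or a prime in $(y,y^2]$. Write a non-constant $f\in\mathbb Q(x)$ as $f=cF^{r_f}$, with $c\in\mathbb Q$, $F\in\mathbb Q(x)$ and $r_f$ as large as possible. Given a character $\chi$ mod $q$, let $\psi$ be the primitive character inducing $\chi^{r_f}$, and let $q'$ be its conductor. For constant $f$ put $F=1$, $\psi=1$ and $q'=1$.

\begin{theorem}\label{thm:main}
Fix $\delta,\epsilon>0$ and $f,g\in\mathbb Q(x)$ with $f\ne0$. There is an $\eta>0$ with the following property. Suppose that
\begin{enumerate}[{\rm (a)}]
\item $\chi$ is a character mod $q$, where $q\in\mathcal N(y)$ and $y=q^\delta$;
\item $I$ is an interval of length $N$, where $q\ge N\ge y^{1+\epsilon}$.
\end{enumerate}
Then
\[
\sum_{n\in I}\chi(f(n))\,e\bigg(\frac{g(n)}q\bigg)\ll
\begin{cases}
N/(q')^{\eta}&\text{if $g$ is a polynomial of degree $<1/\delta$;}\\
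N/q^{\eta}&\text{otherwise.}
\end{cases}
\]
Both $\eta$ and the implied constant depend only on $f,g,\delta$ and $\epsilon$.
\end{theorem}

This is \cite[Theorem 1]{CGZ} without its hypothesis that $q$ be coprime to an integer $\mathcal M(f,g,\delta)$; in other words, one may take $\mathcal M=1$. The authors of \cite{CGZ} expected this, and proposed $f(x)=x$, $g(x)=0$ as the first case to try. In that case we obtain the following.

\begin{corollary}\label{cor:chi}
If {\rm (a)} and {\rm (b)} hold and $\chi$ is non-principal, then $\sum_{n\in I}\chi(n)\ll_{\delta,\epsilon}N^{1-\eta}$ for some $\eta=\eta(\delta,\epsilon)>0$.
\end{corollary}

\subsection{Comparison with the earlier proof}
We keep the plan of \cite{GR} and \cite{CGZ}: single out a divisor $Q$ of $q$, remove the other factors $q_1,\dots,q_k$ by differencing with shifts $h_iq_i$, and bound a complete sum mod $Q$. Four changes eliminate most of the work.

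\begin{enumerate}[(1)]
\item We take the $h_i$ so small that $h_1\cdots h_k\le Q^{1/6}$. Then every choice of shifts gives cancellation, and there are no greatest common divisors to average.
\item The key step of \cite{CGZ}, in its Section 5.1, finds the exact power of $p$ dividing a $k$-fold difference of a rational function. An upper bound is enough. We divide each difference by its shift and note that, over $\mathbb C$, the result is never zero. The Nullstellensatz then gives the bound for all primes at once (Lemma \ref{lem:content}). This is why $\mathcal M$ disappears.
\item When $g$ is a polynomial we difference it away, and pass to the primitive character $\psi$ at the outset. A first order Taylor expansion then handles all higher prime powers, including powers of $2$. We need neither $p$-adic logarithms nor the complete sum estimates mod $p^m$ of \cite{CGZ} and \cite{CG}.
\item Polynomials $g$ of degree $\ge1/\delta$ are handled by the same differencing lemma, without an appeal to estimates for Weyl sums.
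\end{enumerate}

We make no attempt to optimize $\eta$, or to obtain uniformity as $\delta\to0$.

\subsection*{Notation}
Each $h\in\mathbb Q(x)$ is written as $h_+/h_-$ with $h_+,h_-$ coprime in $\mathbb Z[x]$. The degree of a rational function is the larger of the degrees of its numerator and denominator; constants have degree $0$. Zeros and poles always mean \emph{finite} zeros and poles, over an algebraic closure. Thus a rational function has a pole exactly when it is not a polynomial. The \emph{content} of an integer polynomial is the gcd of its coefficients.

As usual $e(t)=e^{2\pi it}$ and $\chi(f(n))=\chi(f_+(n))\overline\chi(f_-(n))$. We abbreviate $e(g(n)/q)$ to $e_q(g(n))$. Here $g_-(n)$ is inverted mod $q$, and the value is $0$ if $(g_-(n),q)>1$.

We scale $F$ so that $F_+$ and $F_-$ have content $1$, and put $G=F_+F_-$. Then $G$ has at most $\deg G$ roots modulo any prime. By Gauss's lemma $f_\pm$ is an integer multiple of $F_\pm^{r_f}$, so that
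\begin{equation}\label{eq:primitive}
\chi(f(n))=\kappa\,\psi(F(n))\,1_{(G(n),q)=1},
\end{equation}
where $|\kappa|\le1$ and $\kappa$ does not depend on $n$. This also holds for constant $f$.

For a function $a:\mathbb Z\to\mathbb C$ we write $\E_I(a)$ for its mean over the integers in $I$, and $\E_Q(a)$ for its mean over the residues mod $Q$ if it has period $Q$. We put
\[
\Delta_ta(n)=a(n+t)\overline{a(n)}.
\]
Finally $\omega(Q)$ is the number of primes dividing $Q$; recall that $C^{\omega(Q)}=Q^{o(1)}$ for fixed $C\geq 1$.

\section{Counting roots modulo prime powers}

Bounds of the following type are well known; see \cite{St} and \cite[Section 2]{CGZ}. We use the standard interpolation argument for sublevel sets of polynomials.

\begin{lemma}\label{lem:roots}
Let $K,c\ge1$ be integers. If $A\in\mathbb Z[x]$ has degree at most $K$ and content dividing $c$, then the proportion of residues $n$ mod $p^j$ with $p^j\mid A(n)$ is at most $K\big((c,p^j)/p^j\big)^{1/K}$.
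\end{lemma}

\begin{proof}
Let $p^v=(c,p^j)$. We may assume that $v<j$, so that $A\not\equiv0\pmod{p^{v+1}}$. Put $s=\lceil (j-v)/K\rceil$. If there were roots $n_0,\dots,n_K$ of $A$ mod $p^j$ that were distinct mod $p^s$, then every coefficient of
\[
A(x)=\sum_{i=0}^KA(n_i)\prod_{l\ne i}\frac{x-n_l}{n_i-n_l}
\]
would have $p$-adic valuation at least $j-K(s-1)>v$, a contradiction. So the roots lie in at most $K$ classes mod $p^s$, and their proportion is at most $Kp^{-s}$.
\end{proof}

\section{Complete sum estimates for difference functions}

In this section we fix $f\neq 0$, $g$ and $k\ge1$, and implied constants depend only on these. Put $K=2^{k+1}(\deg f+\deg g)$. Let
\[
a(n)=\chi(f(n))\,e_Q(ug(n)),
\]
where $\chi$ is now a character mod $Q$ and $(u,Q)=1$. We assume that either
\begin{enumerate}[(A)]
\item $g$ is not a polynomial; or
\item $g=0$, $f$ is non-constant with $r_f=1$, and $\chi$ is primitive.
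\end{enumerate}
Our goal is the following estimate.

\begin{prop}\label{prop:complete}
Let $t_1,\dots,t_k$ be positive integers with product $T$, and let $a^*=\Delta_{t_1}\cdots\Delta_{t_k}a$.
\begin{enumerate}[\rm (i)]
\item If $Q$ is a prime not dividing $T$, then $\sum_{n\bmod Q}a^*(n)e_Q(\xi n)\ll Q^{1/2}$ for all $\xi\in\mathbb Z$.
\item For any $Q$, if $(T,Q)\le Q^{1/6}$ then $\E_Q(a^*)\ll Q^{-1/(7K)}$.
\end{enumerate}
\end{prop}

\subsection{Singularities survive differencing}
Both parts rest on the fact that a small non-empty set cannot be translation invariant. This is a familiar device in the subject; compare \cite{FKM,Po}.

\begin{lemma}\label{lem:survive}
Let $R\ne0$ be a rational function over a field whose characteristic is $0$ or exceeds $2\deg R$, and let $t\ne0$ lie in that field.
\begin{enumerate}[\rm (i)]
\item If $R$ has a pole, then so does $R(x+t)-R(x)$.
\item If $R$ has a zero or pole of order not divisible by $r$, then so does $R(x+t)/R(x)$.
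\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of such points of $R$, so that $1\le|Z|\le2\deg R$. Then $Z$ is too small to contain a whole progression $\alpha,\alpha+t,\alpha+2t,\dots$. Hence some $\alpha\in Z$ has $\alpha+t\notin Z$, and this $\alpha$ is the required point.
\end{proof}

\subsection{Prime moduli}
We use Weil's bound \cite{We} in the following form (see \cite{Pe,CP}). Let $\chi$ be a character mod $p$ of order $r\geq 1$, and let $\varphi,\gamma\in\mathbb F_p(x)$ have degree at most $K<p$, with $\varphi\neq0$. If $\gamma$ is non-constant, or if $\varphi$ is not a constant times an $r$th power in $\overline{\mathbb F}_p(x)$, then
\begin{equation}\label{eq:Weil}
\sum_{n\bmod p}\chi(\varphi(n))\,e_p(\gamma(n))\ll_K p^{1/2},
\end{equation}
the poles of $\varphi$ and $\gamma$ being omitted from the sum.

\begin{proof}[Proof of Proposition \ref{prop:complete}(i)]
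We may assume that $p=Q$ is so large that $p>K$ and that reduction mod $p$ preserves the orders of the zeros and poles of $f$, and of the poles of $g$. Work in $\mathbb F_p(x)$, and replace the pair $(f,g)$ by
\[
\big(f(x+t)/f(x),\ g(x+t)-g(x)\big)
\]
for $t=t_1,\dots,t_k$ in turn. Each step at most doubles the degrees. We arrive at a pair $(\varphi,\gamma)$ of degree at most $K/2$, with $a^*(n)=\chi(\varphi(n))e_p(u\gamma(n))$ for all but $O(1)$ residues $n$.

In case (A), $\gamma$ has a pole by Lemma \ref{lem:survive}(i), so $u\gamma(x)+\xi x$ is non-constant. In case (B), $\chi$ has order $r>1$, while the orders of the zeros and poles of $f$ have gcd $r_f=1$. So $\varphi$ has a zero or pole of order not divisible by $r$, by Lemma \ref{lem:survive}(ii). In both cases \eqref{eq:Weil} applies to the pair $(\varphi,u\gamma+\xi x)$.
\end{proof}

\subsection{The content of a difference quotient}
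Regard $\lambda,t_1,\dots,t_k$ as indeterminates for the moment. Put $B_0=f_+f_-g_-^2$, and define $A_0\in\mathbb Z[x,\lambda]$ by
\[
\frac{A_0}{B_0}=g'+\lambda\frac{f'}f\quad\text{in case (A)},\qquad
\frac{A_0}{B_0}=\frac{f'}f\quad\text{in case (B)}.
\]
For $1\le i\le k$ let
\begin{align*}
A_i(x)&=\frac{A_{i-1}(x+t_i)B_{i-1}(x)-A_{i-1}(x)B_{i-1}(x+t_i)}{t_i},\\
B_i(x)&=B_{i-1}(x+t_i)B_{i-1}(x).
\end{align*}
The numerator in the first line vanishes at $t_i=0$, so $A_i$ and $B_i$ lie in $\mathbb Z[x,\lambda,t_1,\dots,t_i]$. Their degree in $x$ is at most $2^{i+1}(\deg f+\deg g)\le K$. The quotients $R_i=A_i/B_i$ satisfy
\begin{equation}\label{eq:R}
t_iR_i(x)=R_{i-1}(x+t_i)-R_{i-1}(x),
\end{equation}
and on setting $t_i=0$ we have $R_i=R_{i-1}'$.

\begin{lemma}\label{lem:content}
There is an integer $W=W(f,g,k)\ge1$ such that the content of $A_k(x)$ divides $W$ for all integer values of $\lambda,t_1,\dots,t_k$.
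\end{lemma}

\begin{proof}
Give $\lambda,t_1,\dots,t_k$ arbitrary \emph{complex} values; each $B_i(x)$ remains non-zero. Then $R_0$ has a pole. This is clear in case (B). In case (A), as observed in \cite{CGZ}, $g'$ has a multiple pole, which the simple poles of $f'/f$ cannot cancel. If $R_{i-1}$ has a pole then so does $R_i$, by Lemma \ref{lem:survive}(i) if $t_i\ne0$, and because $R_i=R_{i-1}'$ if $t_i=0$. Hence $A_k(x)\ne0$.

So the coefficients of the powers of $x$ in $A_k$, which lie in $\mathbb Z[\lambda,t_1,\dots,t_k]$, have no common complex zero. By Hilbert's Nullstellensatz they generate the unit ideal of $\mathbb Q[\lambda,t_1,\dots,t_k]$. Clearing denominators expresses some integer $W\ge1$ as a linear combination of them over $\mathbb Z[\lambda,t_1,\dots,t_k]$. Now specialize to integers.
\end{proof}

For example, if $f(x)=x$ and $g(x)=0$ then $A_k$ has leading coefficient $(-1)^kk!$, so one may take $W=k!$.

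\subsection{Prime power and composite moduli}
The next argument is the simplest form of $p$-adic stationary phase; compare \cite[Lemma 12.2]{IK}.

\begin{proof}[Proof of Proposition \ref{prop:complete}(ii)]
We claim that if $Q=p^m$ then, whatever the size of $(T,Q)$,
\begin{equation}\label{eq:local}
|\E_Q(a^*)|\le C_0\big((T,Q)/Q^{1/3}\big)^{1/K}
\end{equation}
with $C_0=C_0(f,g,k)$. This suffices. Indeed, for general $Q$ the Chinese Remainder Theorem writes $a$ as a product of functions of the same type, (A) or (B), to the moduli $p^m\|Q$, and $\E_Q(a^*)$ factors accordingly. So if $(T,Q)\le Q^{1/6}$ then
\[
|\E_Q(a^*)|\le C_0^{\omega(Q)}Q^{-1/(6K)}\ll Q^{-1/(7K)}.
\]

For $m=1$, the claim is trivial if $p\mid T$ and follows from part (i) otherwise. For $m\ge2$ put $j=\lfloor m/2\rfloor\ge m/3$ and $z=p^{m-j}$, so that $z^2\equiv0\pmod{p^m}$. Then $s\mapsto\chi(1+sz)$ is an additive character mod $p^j$, say
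\[
\chi(1+sz)=e_{p^j}(Cs).
\]
If $\chi$ is primitive then $\chi(1+p^{m-1})\ne1$, and so $p\nmid C$.

Now $a(n)\ne0$ exactly when $p\nmid B_0(n)$. For such $n$, expanding the integer polynomials $f_\pm,g_\pm$ to first order gives
\[
f(n+sz)\equiv f(n)\Big(1+sz\frac{f'(n)}{f(n)}\Big),\quad g(n+sz)\equiv g(n)+szg'(n)\pmod{p^m}.
\]
Therefore
\[
a(n+sz)=a(n)\,e_{p^j}\Big(s\Big(ug'(n)+C\frac{f'(n)}{f(n)}\Big)\Big)=a(n)\,e_{p^j}(svR_0(n)),
\]
where in case (A) we take $v=u$ and an integer $\lambda$ with $u\lambda\equiv C\pmod{p^j}$, and in case (B) we take $v=C$ and $\lambda=0$. In both cases $p\nmid v$.

Difference this identity $k$ times, using \eqref{eq:R}. We find that $a^*(n)\ne0$ exactly when $p\nmid B_k(n)$, and that then
\[
a^*(n+sz)=a^*(n)\,e_{p^j}\big(svTA_k(n)/B_k(n)\big).
\]
If $p\mid B_k(n)$ then $a^*(n+sz)=0$ for all $s$. So for every $n$, the mean of $a^*(n+sz)$ over $s$ mod $p^j$ vanishes unless $p^j\mid TA_k(n)$. The content of $TA_k$ divides $TW$ by Lemma \ref{lem:content}. Averaging over $n$ and applying Lemma \ref{lem:roots}, we obtain
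\[
|\E_Q(a^*)|\le K\big((TW,p^j)/p^j\big)^{1/K}\le KW^{1/K}\big((T,Q)/Q^{1/3}\big)^{1/K},
\]
which is \eqref{eq:local}.
\end{proof}

\section{An inequality for bounded periodic functions}

Here is the $q$-van der Corput inequality of \cite{HB,GR}. We only need to retain one tuple of shifts.

\begin{lemma}\label{lem:vdC}
Let $I$ consist of $N$ consecutive integers, and let $H\ge1$ satisfy $H^2y\le N$. Let $b,w_1,\dots,w_k:\mathbb Z\to\mathbb C$ be bounded by $1$, where $w_i$ has period $q_i\le y$. Then there are integers $1\le h_1,\dots,h_k\le H$ such that
\[
|\E_I(bw_1\cdots w_k)|^{2^k}\ll_k\frac1H+|\E_I(\Delta_{h_1q_1}\cdots\Delta_{h_kq_k}b)|.
\]
\end{lemma}

\begin{proof}
We may assume that $H$ is an integer. Translating a function bounded by $1$ through at most $Hy$ changes its mean over $I$ by $O(Hy/N)=O(1/H)$. So for $k=1$ we have
\[
\E_I(bw_1)=\frac1N\sum_{n\in I}w_1(n)\cdot\frac1H\sum_{i=1}^Hb(n+iq_1)+O(1/H),
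\]
and the Cauchy--Schwarz inequality gives
\[
|\E_I(bw_1)|^2\ll\frac1H+\frac1{H^2}\sum_{1\le i<l\le H}\bigg|\frac1N\sum_{n\in I}b(n+lq_1)\overline{b(n+iq_1)}\bigg|.
\]
Each inner mean is $\E_I(\Delta_{(l-i)q_1}b)+O(1/H)$. Choosing $h_1\le H$ to maximize $|\E_I(\Delta_{h_1q_1}b)|$ proves the case $k=1$.

For $k>1$ apply this case to $bw_1\cdots w_{k-1}$ and $w_k$. Since
$\Delta_t(bw_1\cdots w_{k-1})=\Delta_tb\,\prod_{i<k}\Delta_tw_i$,
and $\Delta_tw_i$ still has period $q_i$, the result follows by induction.
\end{proof}

\section{Assembling the proof}

From now on we assume, as we may, that $q>1$ and $\epsilon\le1$. Changing the sum by $O(1)\ll N/q^\delta$, we may also assume that $I$ consists of exactly $N$ consecutive integers. Implied constants may depend on $f,g,\delta$ and $\epsilon$. Write
\[
S(n)=\chi(f(n))e_q(g(n)).
\]

\begin{theorem}\label{thm:conductor}
Assume {\rm (a)} and {\rm (b)} of Theorem \ref{thm:main}. Let $q^*=q'$ if $g$ is a polynomial, and $q^*=q$ otherwise. Then $\E_I(S)\ll(q^*)^{-\eta}$ for some $\eta=\eta(f,g,\delta,\epsilon)>0$.
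\end{theorem}

\begin{proof}
We may assume that $q^*>1$. Let $k=\lceil2/\delta\rceil+\deg g+1$, and write $q=Pq_0$ as in \eqref{eq:q}.

\emph{Factoring the modulus.} Every divisor of $q_0$ splits into $k$ pairwise coprime factors, each at most $y$. To see this, start from its factorization into powers of distinct primes, and keep merging two factors whose product is at most $y$. When this is no longer possible, all the factors but at most one exceed $y^{1/2}=q^{\delta/2}$. So there are at most $2/\delta+1$ of them, and we pad the list with $1$'s.

If $P>1$ and $P\mid q^*$, let $Q=P$. Otherwise $q^*\mid q_0$, and we let $Q\le y$ be the largest factor in a splitting of $q^*$. In either case
\[
Q\mid q^*,\qquad (Q,q^*/Q)=1,\qquad (q^*)^{1/k}\le Q\le y^2.
\]
Let $q_1\cdots q_k$ be a splitting of the largest divisor of $q_0$ that is coprime to $Q$.

\emph{Factoring the summand.} If $g$ is not a polynomial then $q=Qq_1\cdots q_k$. The Chinese Remainder Theorem gives $S=aw_1\cdots w_k$, where $a$ is of type (A) mod $Q$, and $w_i$ is bounded by $1$ and has period $q_i$. In this case put $b=a$.

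If $g$ is a polynomial, we may assume that the integer $g_-$ is coprime to $q$, since otherwise $S=0$. Factor $\psi=\psi_0\psi_1\cdots\psi_k$, where $\psi_0$ is primitive mod $Q$ and $\psi_i$ is a character mod $(q',q_i)$ for $i\ge1$. Put
\begin{gather*}
a(n)=\psi_0(F(n)),\qquad b(n)=a(n)e_q(g(n)),\\
w_i(n)=\psi_i(F(n))\,1_{(G(n),q_i)=1}.
\end{gather*}
As $q'>1$, the function $F$ is non-constant, and $r_F=1$. So $a$ is of type (B), with $(F,0)$ in place of $(f,g)$. By \eqref{eq:primitive} we have $S(n)=\kappa\,(bw_1\cdots w_k)(n)$, except possibly when $P>1$ and $P\mid G(n)$. There are $O(N/y)$ such exceptions in $I$. Since $k>\deg g$, any $k$ differences turn $e_q(g(n))$ into $1$.

Thus in both cases
\[
|\E_I(S)|\le|\E_I(bw_1\cdots w_k)|+O(1/y),
\]
and $a$ and $b$ have the same $k$-fold differences.

\emph{Differencing.} Take $H=Q^{\epsilon/(6k)}$, so that $H^2y\le y^{1+\epsilon}\le N$. Lemma \ref{lem:vdC} provides shifts $t_i=h_iq_i$, with $1\le h_i\le H$, such that
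\begin{equation}\label{eq:final}
|\E_I(S)|^{2^k}\ll\frac1y+\frac1H+|\E_I(a^*)|,\quad\text{where }a^*=\Delta_{t_1}\cdots\Delta_{t_k}a.
\end{equation}
As the $q_i$ are coprime to $Q$, the product $T=t_1\cdots t_k$ satisfies
\[
(T,Q)\le h_1\cdots h_k\le Q^{1/6}.
\]
If $Q\le y$, we cut $I$ into full periods and use Proposition \ref{prop:complete}(ii) to get
\[
\E_I(a^*)=\E_Q(a^*)+O(Q/N)\ll Q^{-1/(7K)}+y^{-\epsilon}.
\]
If $Q=P$ then $P\nmid T$. We expand $a^*$ in additive characters mod $P$ and use Proposition \ref{prop:complete}(i) to get
\[
\E_I(a^*)\ll\frac1{NP^{1/2}}\sum_{\xi\bmod P}\bigg|\sum_{n\in I}e_P(\xi n)\bigg|\ll\frac{N+P\log P}{NP^{1/2}}\ll Q^{-1/2}+y^{-\epsilon/2},
\]
since $P^{1/2}\le y$. As $y\ge Q^{1/2}$, the right side of \eqref{eq:final} is always $\ll Q^{-c}\le(q^*)^{-c/k}$ for some $c=c(f,g,\delta,\epsilon)>0$.
\end{proof}

\section{Polynomials of large degree}

Theorem \ref{thm:conductor} gives Theorem \ref{thm:main} unless $g$ is a polynomial of degree $d\ge1/\delta$. In this last case we remove the coprimality condition in \eqref{eq:primitive} by M\"obius inversion, following \cite[Section 8]{CGZ}. Lemma \ref{lem:vdC} then performs Weyl differencing and removes the character at the same time.

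\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be a polynomial of degree $d\ge1/\delta$, with leading coefficient $g_d$. Condition (b) forces $\delta<1$, so $d\ge2$. Put $X=q^{1/d}\le y$. We may assume that $q$ is large, that $(g_-,q)=1$ and, by Theorem \ref{thm:conductor}, that $q'\le X^{1/3}$. Put $b(n)=e_q(g(n))$. By \eqref{eq:primitive},
\[
\E_I(S)=\kappa\sum_{\ell\mid q}\mu(\ell)\,\E_I(bv_\ell),\quad\text{where }v_\ell(n)=\psi(F(n))\,1_{\ell\mid G(n)}.
\]
There are $q^{o(1)}$ squarefree $\ell\mid q$, so it is enough to save a fixed power of $X$ for each of them.

Suppose first that $\ell>X^{1/3}$. Since $G$ has at most $(\deg G)^{\omega(\ell)}$ roots mod $\ell$,
\[
|\E_I(bv_\ell)|\le q^{o(1)}(1/\ell+1/N)\ll X^{-1/4}.
\]

Now suppose that $\ell\le X^{1/3}$. Then $|g_-|q'\ell\ll X^{2/3}$, so this integer has a multiple $L\in[X/2,X]$, and $v_\ell$ has period $L$. Apply Lemma \ref{lem:vdC} with $k=d-1$, $H=X^{\epsilon/(2d)}$, every $q_i=L$, $w_1=v_\ell$, and the other $w_i=1$. After $d-1$ differences, $b(n)$ becomes $e(\alpha n+\beta)$ with $\beta$ real and
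\[
\alpha=\frac{d!\,g_dL^{d-1}h_1\cdots h_{d-1}}{q};
\]
the numerator here is an integer because $g_-\mid L$. As $q=X^d$ and $H^{d-1}\le X^{1/2}$, we have $X^{-1}\ll|\alpha|\ll X^{-1/2}$. Summing the geometric series gives
\[
|\E_I(bv_\ell)|^{2^{d-1}}\ll\frac1H+\frac1{N|\alpha|}\ll\frac1H+\frac XN\ll X^{-\epsilon/(2d)}.\qedhere
\]
\end{proof}

\section{The corollary}

\begin{proof}[Proof of Corollary \ref{cor:chi}]
We argue as for \cite[Corollary 2]{CGZ}. Take $f(x)=x$ and $g(x)=0$, so that $q'>1$ is the conductor of $\chi$. If $q'\ge N^{1/2}$, apply Theorem \ref{thm:main}. Otherwise, since the sum of $\psi$ over any interval is at most $q'$ in absolute value, and $q\le N^{1/\delta}$, we have
\[
\sum_{n\in I}\chi(n)=\sum_{\ell\mid q}\mu(\ell)\psi(\ell)\sum_{m:\ \ell m\in I}\psi(m)\ll2^{\omega(q)}q'\ll N^{2/3}.\qedhere
\]
\end{proof}

\end{document}
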